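\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\W}{\mathfrak{W}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the isomorphic constant of $\mathcal{L}_\infty$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

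\subjclass[2020]{Primary 46B03, 46B07, 46B28}
\keywords{$\mathcal{L}_\infty$-spaces, Bourgain-Delbaen spaces, isomorphic $\ell_1$-preduals, separably injective spaces, universal spaces.}

\begin{abstract}
We prove that the constant of an $\Lc_\infty$-space cannot, in general, be lowered by renorming. For every $\la>1$ we construct an isomorphic $\ell_1$-predual which is an $\Lc_{\infty,\la+\e}$-space for all $\e>0$ and is not isomorphic to a quotient of any $\Lc_{\infty,\mu}$-space with $\mu<\la$. In particular, no $\Lc_\infty$-space maps onto every separable $\Lc_\infty$-space. We also construct a $\la$-separably injective space that is not isomorphic to a $\mu$-separably injective space for any $\mu<\la$.
\end{abstract}

\maketitle

\section{Introduction}
The definition of an $\Lc_\infty$-space, given by J. Lindenstrauss and A. Pe\l czy\'nski in \cite{LP}, involves a constant. A Banach space is an $\Lc_{\infty,\la}$-space if each of its finite dimensional subspaces lies in a larger one that is $\la$-isomorphic to some $\ell_\infty^n$. We call it an $\Lc_{\infty,\la+}$-space if this holds for every constant greater than $\la$. The class of $\Lc_\infty$-spaces is closed under isomorphisms, whereas the constant depends on the norm. This raises a basic question. Can every $\Lc_\infty$-space be renormed so that its constant is at most $1+\e$, or at most some absolute constant?

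It is known that the value $1$ cannot always be reached. The $\Lc_{\infty,1+}$-spaces are the isometric $L_1$-preduals, and the separable ones are quotients of the space of continuous functions on the Cantor set (\cite{JZ}). They therefore have Pe\l czy\'nski's property (V). This property fails for the spaces of J. Bourgain and F. Delbaen \cite{BD}, for certain twisted sums of $C(K)$-spaces \cite{CCKY}, and for the polyhedral space with which J. M. F. Castillo and P. L. Papini answered a question of V. Fonf \cite{CP}; see \cite{G} for a related example. Property (V) is of no use beyond the value $1$, because J. Bourgain and G. Pisier \cite{BP} constructed, for every $\mu>1$, infinite dimensional $\Lc_{\infty,\mu}$-spaces with the Schur property. We know of no published example, for any fixed $\mu>1$, of an $\Lc_\infty$-space that is not isomorphic to an $\Lc_{\infty,\mu}$-space.

We answer the question in the negative, with sharp constants. For every $\la>1$ we define a separable infinite dimensional $\Lc_{\infty,\la+}$-space $\X_\la$ such that every operator from an $\Lc_{\infty,\mu}$-space into $\X_\la$ is compact when $\mu<\la$ (Theorem \ref{pitt}). Families of $\Lc_\infty$-spaces with only compact operators between distinct members appear in \cite{AH}. Here, however, the domain is arbitrary and only its constant matters. A variant of the construction gives an $\Lc_{\infty,\la+}$-space $\W_\la$, which is a $c_0$-sum of spaces isomorphic to $c_0$ and is not a quotient of any $\Lc_{\infty,\mu}$-space with $\mu<\la$ (Theorem \ref{predual}). It follows that no $\Lc_\infty$-space, and in fact no space whose dual has finite cotype, has all isomorphic $\ell_1$-preduals as quotients. The isometric theory is quite different: besides the theorem of \cite{JZ} mentioned above, the Gurarii space contains a complemented copy of every separable $L_1$-predual (\cite{W}). In the last section we settle the corresponding question for the constant of separable injectivity (Theorem \ref{sepinj}).

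Our spaces are obtained by the method of \cite{BD}, in the general form given to it in \cite{AGM}. The property that we extract from the construction is a dual form of the $\eta$-admissibility of \cite{BP}. That notion was recently used by J. Su\'arez de la Fuente \cite{Su}, for small $\eta$, to produce $\Lc_\infty$-spaces with Kalton's property $Q$. The main new ingredient is an averaging argument with Riesz products. Given an operator that is large on functionals supported far out, it produces new such functionals on which the operator is larger by a factor close to $\la/\mu$. Repeating this contradicts the boundedness of the operator. The averages are taken against functions on the discrete cube whose Fourier coefficients of degree at most one vanish. Subspaces of $L_1$ of this kind were studied, in connection with extension problems, by N. J. Kalton and A. Pe\l czy\'nski \cite{KP}.

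\section{Presentations and ladders}
This section isolates the two hypotheses of our main estimate, one on the range of an operator and one on its domain. All spaces are real, operators are bounded and linear, and $B_X$ is the closed unit ball of $X$. By a quotient of $Y$ we mean the range of a surjective operator defined on $Y$.

\subsection{The hypothesis on the range}

\begin{dfn}\label{presentation}
A presentation of a Banach space $X$ consists of a Banach space $Z$, an operator $Q:Z\to X$ mapping the open unit ball of $Z$ onto that of $X$, and projections $(P_a)_{a\in A}$ on $Z$, indexed by a directed set, such that:
\begin{itemize}
\item[(i)] $\|z\|=\|P_az\|+\|z-P_az\|$ for all $z\in Z$ and $a\in A$,
\item[(ii)] $P_aP_b=P_bP_a=P_a$ whenever $a\leqslant b$,
\item[(iii)] $\lim_aP_az=z$ for all $z\in Z$.
\end{itemize}
We use the isometry $Q^*$ to regard $X^*$ as a subspace of $Z^*$. For $h\in Z^*$ and $a\leqslant b$ we write
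\[
h_{\leqslant a}=h\circ P_a,\qquad h_{>a}=h-h_{\leqslant a},\qquad h_{(a,b]}=h_{\leqslant b}-h_{\leqslant a}.
\]
\end{dfn}

\begin{rmk}\label{max}
If $a_0\leqslant\cdots\leqslant a_n$, then (i) and (ii) give, for all $h\in Z^*$,
\[
\|h\|=\max\left\{\|h_{\leqslant a_0}\|,\|h_{(a_0,a_1]}\|,\ldots,\|h_{(a_{n-1},a_n]}\|,\|h_{>a_n}\|\right\}.
\]
\end{rmk}

\begin{dfn}\label{ladder}
Let $X$ be a space with a presentation and let $\la>1$. Linear subspaces $V_0\subset\cdots\subset V_R$ of $X^*$ form a $\la$-ladder of length $R$ if for all $r<R$, $a\in A$ and $f\in B_{V_r}$ there is $g\in V_{r+1}$ with
\[
g_{\leqslant a}=f_{\leqslant a}\quad\text{and}\quad\|g_{>a}\|\leqslant1/\la.
\]
A subspace $V$ of $X^*$ is $\la$-stable if $V_0=V_1=V$ is a $\la$-ladder.
\end{dfn}

A $\la$-stable subspace yields constant $\la$-ladders of every length. For an operator $T:Y\to X$ and a subspace $V$ of $X^*$ we put
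\[
\al(T,V,a)=\sup\{\|T^*f\|:\;f\in B_V,\ f_{\leqslant a}=0\},\qquad\al(T,V)=\inf_{a\in A}\al(T,V,a).
\]

\begin{rmk}\label{compactness}
Let $X_a=QP_a[Z]$. For $f\in X^*$, the equality $f_{\leqslant a}=0$ means that $f$ vanishes on $X_a$. Hence $\al(T,X^*,a)=\sup_{y\in B_Y}\dist(Ty,X_a)$. In particular, if every $X_a$ is finite dimensional and $\al(T,X^*)=0$, then $T$ is compact.
\end{rmk}

\subsection{The hypothesis on the domain}
Let $\Omega_N=\{-1,1\}^N$ and let $\chi_j(\omega)=\omega_j$ be the coordinate functions on $\Omega_N$. The symbols $\E_\e$ and $\E_\si$ denote the uniform average over $\e\in\Omega_N$ and over $\si\in\Omega_N$ respectively.

\begin{dfn}
Let $\mu\geqslant1$. A Banach space $Y$ has property $(E_\mu)$ if for all $N\in\N$ and $y_1,\ldots,y_N\in B_Y$ there is an operator $v:\ell_\infty(\Omega_N)\to Y^{**}$ with $\|v\|\leqslant\mu$ and $v\chi_j=y_j$ for $j=1,\ldots,N$.
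\end{dfn}

Recall that $Y$ is $\mu$-separably injective if every operator $u$ from a subspace of a separable space $F$ into $Y$ has an extension to $F$ of norm at most $\mu\|u\|$.

\begin{lem}\label{domains}
A Banach space $Y$ has property $(E_\mu)$ in each of the following cases:
\begin{itemize}
\item[(i)] $Y$ is an $\Lc_{\infty,\mu}$-space,
\item[(ii)] $Y^*$ is $\mu$-isomorphic to a subspace of some $L_1(\nu)$,
\item[(iii)] $Y$ is $\mu$-separably injective.
\end{itemize}
\end{lem}

\begin{proof}
If $\phi_1,\ldots,\phi_N$ lie in the unit ball of a space $C(K)$, then
\[
uF=\sum_{\omega\in\Omega_N}F(\omega)\prod_{j=1}^N\frac{1+\omega_j\phi_j}{2}
\]
defines an operator $u:\ell_\infty(\Omega_N)\to C(K)$ of norm one with $u\chi_j=\phi_j$.

In case (i), the $y_j$ lie in a subspace $G$ admitting an onto isomorphism $J:G\to\ell_\infty^n$ with $\|J\|\leqslant1$ and $\|J^{-1}\|\leqslant\mu$. Take $\phi_j=Jy_j$ and $v=J^{-1}u$.

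In case (ii), let $J:Y^*\to L_1(\nu)$ satisfy $\|y^*\|\leqslant\|Jy^*\|\leqslant\mu\|y^*\|$. The dual of $L_1(\nu)$ is isometric to a $C(K)$-space, and the Hahn-Banach theorem provides $\phi_j$ in its unit ball with $J^*\phi_j=y_j$. Take $v=J^*u$.

In case (iii), note that $\|\sum_jc_j\chi_j\|_\infty=\sum_j|c_j|$. Thus $\chi_j\mapsto y_j$ defines a contraction on the span of the $\chi_j$, and we take for $v$ an extension of it.
\end{proof}

\section{Operators into a space with a ladder}\label{main section}
We prove that $\al(T,V_0)$ is small when the ladder is long and the domain of $T$ has property $(E_\mu)$ for some $\mu<\la$. Throughout the section $X$ is a space with a presentation, $V_0\subset\cdots\subset V_R$ is a $\la$-ladder, $\eta=1/\la$, and $T:Y\to X$ is an operator. A random element of a set is a function into that set from a finite probability space, and $\E$ denotes the expectation over that space.

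\subsection{Steps}
The next definition describes a way of continuing a given functional in two directions that $T$ can tell apart.

\begin{dfn}\label{step}
Let $\rho>0$ and $d\in\N$. We say that $T$ admits $(\rho,d)$-steps if the following holds. For every $a\in A$, every $0\leqslant r\leqslant R-d$ and every random element $f$ of $B_{V_r}$, there are random elements $f^+,f^-$ of $V_{r+d}$, defined on the same probability space, and a non-random $h\in Z^*$ such that:
\begin{itemize}
\item[(a)] $f^\pm_{\leqslant a}=f_{\leqslant a}$,
\item[(b)] $h_{\leqslant a}=0$, $\|h\|\leqslant1-\eta$ and $\|f^\pm_{>a}\mp h\|\leqslant\eta$,
\item[(c)] $\|T^*\E(f^+-f^-)/2\|>\rho$.
\end{itemize}
Conditions (a) and (b) are required at every point of the probability space.
\end{dfn}

\begin{rmk}\label{steps are bounded}
By (a), (b) and Remark \ref{max} we have $\|f^\pm\|\leqslant1$. Hence, if $T$ admits $(\rho,d)$-steps and $d\leqslant R$, then $\rho<\|T\|$. Clearly $\rho$ may always be replaced by a smaller positive number.
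\end{rmk}

\begin{lem}\label{first step}
If $0<\de<\al(T,V_0)$, then $T$ admits $((1-\eta)\de,1)$-steps.
\end{lem}

\begin{proof}
Given $a$, $r$ and $f$, choose $\phi\in B_{V_0}$ with $\phi_{\leqslant a}=0$ and $\|T^*\phi\|>\de$. Applying Definition \ref{ladder} to each value of $f$, we find a random element $g$ of $V_{r+1}$ with $g_{\leqslant a}=f_{\leqslant a}$ and $\|g_{>a}\|\leqslant\eta$. Put $h=(1-\eta)\phi$ and $f^\pm=g\pm h$.
\end{proof}

\begin{lem}\label{chain}
Assume that $T$ admits $(\rho,d)$-steps. Let $N\in\N$, $0\leqslant r\leqslant R-Nd$, $a\in A$, and let $f$ be a random element of $B_{V_r}$. Then there are random elements $f^\e$, $\e\in\Omega_N$, of $B_{V_{r+Nd}}$ on the same probability space, and non-random $h_1,\ldots,h_N\in Z^*$ and $y_1,\ldots,y_N\in B_Y$, such that, with $H(\e)=\sum_j\e_jh_j$:
\begin{itemize}
\item[(i)] $f^\e_{\leqslant a}=f_{\leqslant a}$,
\item[(ii)] $H(\e)_{\leqslant a}=0$, $\|H(\e)\|\leqslant1-\eta$ and $\|f^\e_{>a}-H(\e)\|\leqslant\eta$,
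\item[(iii)] $\E\,\E_\e\,\e_jf^\e(Ty_j)>\rho$ for $j=1,\ldots,N$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be the probability space of $f$. Put $a_0=a$ and $f^\varnothing=f$. Suppose that we have chosen $a_{j-1}$ and random elements $f^{\e_1\ldots\e_{j-1}}$ of $B_{V_{r+(j-1)d}}$. Regard this family as one random element on $S\times\Omega_{j-1}$ and apply Definition \ref{step} to it, at the index $a_{j-1}$. This gives random elements $f^{\e_1\ldots\e_j}$ of $B_{V_{r+jd}}$ and a non-random $\tilde h_j\in Z^*$ satisfying (a), (b) and (c). By (c) there are $y_j\in B_Y$ and $\kappa_j>0$ with
\begin{equation}\label{signal}
\E\,\E_\e\,\e_jf^{\e_1\ldots\e_j}(Ty_j)>\rho+2\kappa_j.
\end{equation}
Choose $z_j\in Z$ with $Qz_j=Ty_j$, and then $a_j\geqslant a_{j-1}$ with $\|z_j-P_{a_j}z_j\|<\kappa_j$.

After $N$ stages we have the elements $f^\e$. By (a), $f^\e_{\leqslant a_j}=f^{\e_1\ldots\e_j}_{\leqslant a_j}$ for $j=0,\ldots,N$. The case $j=0$ is (i). For $j\geqslant1$ it follows that the values of $f^\e$ and $f^{\e_1\ldots\e_j}$ at $Ty_j$ differ by at most $2\kappa_j$, so \eqref{signal} implies (iii).

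Finally, put $h_j=(\tilde h_j)_{(a_{j-1},a_j]}$ for $j<N$, and $h_N=\tilde h_N$. By (b) we have $\|f^\e_{(a_{j-1},a_j]}-\e_jh_j\|\leqslant\eta$ for $j<N$, and $\|f^\e_{>a_{N-1}}-\e_Nh_N\|\leqslant\eta$. Also $\|h_j\|\leqslant1-\eta$ for all $j$. Remark \ref{max} now gives (ii).
\end{proof}

\subsection{The main estimate}
For $s\in[-1,1]$ and $\si\in\Omega_N$, consider the Riesz product
\[
G_{s,\si}(\e)=\prod_{j=1}^N(1+s\si_j\e_j).
\]
It is non-negative and satisfies
\begin{equation}\label{moments}
\E_\e G_{s,\si}(\e)=1,\qquad\E_\e G_{s,\si}(\e)\e_j=s\si_j.
\end{equation}
Fix $0<t<1$ and let $\tau(x)=\max\{-1,\min\{x,1\}\}$. Define functions on $\Omega_N$ by
\[
k_\si=\frac{G_{t,\si}-G_{-t,\si}}2,\qquad w_\si=k_\si-t\,\frac{G_{1,\si}-G_{-1,\si}}2,
\]
\[
F_\si(\omega)=\tau\Big(\frac1{Nt}\sum_{j=1}^N\si_j\omega_j\Big).
\]

\begin{lem}\label{riesz}
The following hold.
\begin{itemize}
\item[(i)] $\E_\e w_\si(\e)=0$, $\E_\e w_\si(\e)\e_j=0$ for all $j$, and $\E_\e|w_\si(\e)|\leqslant1+t$.
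\item[(ii)] For every $\e\in\Omega_N$,
\[
\Big\|\E_\si k_\si(\e)F_\si-\frac1N\sum_{j=1}^N\e_j\chi_j\Big\|_\infty\leqslant\frac1{t\sqrt N}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) follows from \eqref{moments}. For (ii), fix $\omega\in\Omega_N$. Since $G_{-t,\si}=G_{t,-\si}$ and $F_{-\si}=-F_\si$, we have
\[
\E_\si k_\si(\e)F_\si(\omega)=\E_\si G_{t,\si}(\e)F_\si(\omega).
\]
The right hand side is the expectation of $\tau(\xi)$, where $\xi=(Nt)^{-1}\sum_j\si_j\omega_j$ and the $\si_j$ are independent signs with means $t\e_j$. The variance of $\xi$ is at most $1/(Nt^2)$. Its mean is $N^{-1}\sum_j\e_j\omega_j$, which lies in $[-1,1]$ and is therefore fixed by $\tau$. As $\tau$ is $1$-Lipschitz, (ii) follows.
\end{proof}

\begin{prp}\label{amplification}
Assume that $Y$ has property $(E_\mu)$, that $\|T\|\leqslant1$, and that $T$ admits $(\rho,d)$-steps. For $0<t<1$ and $N\in\N$ put
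\[
\beta=(\la-1)\frac{1-t}{1+t},\qquad\rho'=(1+\beta)\Big(\frac\rho\mu-\frac1{t\sqrt N}\Big)-\beta t.
\]
If $\rho'>0$, then $T$ admits $(\rho',Nd)$-steps.
\end{prp}

\begin{proof}
Let $a\in A$, $0\leqslant r\leqslant R-Nd$, and let $f$ be a random element of $B_{V_r}$. Take $f^\e$, $H$ and $y_j$ from Lemma \ref{chain}, and let $v$ be the operator that property $(E_\mu)$ provides for $y_1,\ldots,y_N$. Put
\[
\bar f^\e=\E f^\e,\qquad u_\si=\E_\e k_\si(\e)\bar f^\e.
\]
Apply $v$ to the function estimated in Lemma \ref{riesz} (ii), evaluate the result at $T^*\bar f^\e\in B_{Y^*}$, and average over $\e$. Together with Lemma \ref{chain} (iii), this gives
\[
\E_\si\langle vF_\si,T^*u_\si\rangle\geqslant\frac1N\sum_{j=1}^N\E_\e\,\e_j\bar f^\e(Ty_j)-\frac\mu{t\sqrt N}>\rho-\frac\mu{t\sqrt N}.
\]
Since $\|vF_\si\|\leqslant\mu$, we may fix $\si$ with
\begin{equation}\label{large}
\|T^*u_\si\|>\frac\rho\mu-\frac1{t\sqrt N}.
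\end{equation}
Define
\[
\psi=\E_\e w_\si(\e)\bar f^\e,\qquad g^\pm=\E_\e G_{\pm t,\si}(\e)f^\e\pm\beta\psi,\qquad h=tH(\si)+\beta\psi.
\]
Then $g^+$ and $g^-$ are random elements of $V_{r+Nd}$, while $\psi$ and $h$ are non-random. We verify the conditions of Definition \ref{step} for $g^\pm$ and $h$.

The function $w_\si$ has mean zero and $\bar f^\e_{\leqslant a}$ does not depend on $\e$, so $\psi_{\leqslant a}=0$. Hence $h_{\leqslant a}=0$ and, by \eqref{moments}, $g^\pm_{\leqslant a}=f_{\leqslant a}$. In particular, (a) holds.

As $w_\si$ is also orthogonal to each coordinate function,
\[
\psi=\E_\e w_\si(\e)\big(\bar f^\e_{>a}-H(\e)\big),\quad\text{whence}\quad\|\psi\|\leqslant(1+t)\eta.
\]
Using $(\la-1)\eta=1-\eta$ we obtain
\[
\|h\|\leqslant t(1-\eta)+\beta(1+t)\eta=t(1-\eta)+(1-t)(1-\eta)=1-\eta.
\]
By \eqref{moments}, $\E_\e G_{\pm t,\si}(\e)H(\e)=\pm tH(\si)$. Therefore
\[
g^\pm_{>a}\mp h=\E_\e G_{\pm t,\si}(\e)\big(f^\e_{>a}-H(\e)\big),
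\]
which is a convex combination of elements of norm at most $\eta$. This proves (b).

Finally, $G_{\pm1,\si}$ is the density of the point mass at $\pm\si$, and so
\[
\E\,\frac{g^+-g^-}2=u_\si+\beta\psi=(1+\beta)u_\si-\beta t\,\frac{\bar f^{\si}-\bar f^{-\si}}2.
\]
By \eqref{large} and $\|T\|\leqslant1$, the image of this functional under $T^*$ has norm greater than $\rho'$. This is (c).
\end{proof}

\begin{thm}\label{main}
For all $1\leqslant\mu<\la$ and $\de>0$ there is $R_0=R_0(\la,\mu,\de)$ with the following property. If $V_0\subset\cdots\subset V_R$ is a $\la$-ladder in $X^*$ with $R\geqslant R_0$ and $Y$ has property $(E_\mu)$, then every operator $T:Y\to X$ with $\|T\|\leqslant1$ satisfies $\al(T,V_0)\leqslant\de$.

In particular, $\al(T,V)=0$ for every $\la$-stable subspace $V$ and every operator $T:Y\to X$.
\end{thm}

\begin{proof}
Fix $1<\theta<\la/\mu$ and put $\rho_0=(1-\eta)\de$. The number $1+\beta$ of Proposition \ref{amplification} tends to $\la$ as $t\to0$. We can thus choose first $t$ and then $N$ so that
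\[
\Big(\frac{1+\beta}\mu-\theta\Big)\rho_0\geqslant\beta t+\frac{1+\beta}{t\sqrt N}.
\]
With this choice $\rho'\geqslant\theta\rho$ whenever $\rho\geqslant\rho_0$. Choose $n\in\N$ with $\theta^n\rho_0\geqslant1$ and put $R_0=N^n$.

If $\al(T,V_0)>\de$, then $T$ admits $(\rho_0,1)$-steps by Lemma \ref{first step}. Applying Proposition \ref{amplification} $n$ times, we see that it admits $(\theta^n\rho_0,N^n)$-steps. This contradicts Remark \ref{steps are bounded}. The last statement follows by using constant ladders of arbitrary length.
\end{proof}

\subsection{Domains whose dual has finite cotype}
If one does not insist on the sharp threshold, a weaker assumption on $Y$ suffices. Recall that $Y^*$ has cotype $q$ with constant $C$ if
\[
\Big(\sum_j\|y_j^*\|^q\Big)^{1/q}\leqslant C\Big(\E_\si\Big\|\sum_j\si_jy_j^*\Big\|^2\Big)^{1/2}
\]
for all finite sequences $(y_j^*)_j$ in $Y^*$.

\begin{prp}\label{cotype}
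Assume that $Y^*$ has cotype $q<\infty$ with constant $C$. Let $N\geqslant(12C)^q$ be an integer and assume that $\la\geqslant2\sqrt N$. Then $\al(T,V_0)\leqslant2^{-n}\|T\|$ whenever $nN\leqslant R$.
\end{prp}

\begin{proof}
Consecutive terms of a ladder form a ladder, so it is enough to prove that $\al(T,V_N)\geqslant2\al(T,V_0)$. Suppose otherwise. After scaling $T$ we may assume that $\al(T,V_0)=1$, and we fix $a$ with $\al(T,V_N,a)<2$. Since $\eta\leqslant1/2$, Lemma \ref{first step} shows that $T$ admits $(1/3,1)$-steps.

Apply Lemma \ref{chain} to $f=0$, on a one point probability space. We obtain $f^\e\in B_{V_N}$ with $f^\e_{\leqslant a}=0$. The functionals $m_\e=T^*f^\e$ and $y_j^*=\E_\e\e_jm_\e$ satisfy $\|m_\e\|\leqslant2$ and $\|y_j^*\|>1/3$.

Let $w$ be a function on $\Omega_N$ with $\E_\e|w(\e)|\leqslant1$ which is orthogonal to $1,\chi_1,\ldots,\chi_N$. Then $\E_\e w(\e)f^\e=\E_\e w(\e)(f^\e-H(\e))$ has norm at most $\eta$, and hence $\|\E_\e w(\e)m_\e\|\leqslant2\eta$. By duality, for every $y\in B_Y$ we may write
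\[
m_\e(y)=c_0+\sum_{j=1}^Nc_j\e_j+D(\e),\quad\text{with}\quad\|D\|_\infty\leqslant2\eta.
\]
Here $\sum_j|c_j|\leqslant2+2\eta\leqslant3$, while Bessel's inequality gives $\sum_j|\E_\e\e_jD(\e)|\leqslant2\eta\sqrt N\leqslant1$. Thus $\sum_j|y_j^*(y)|\leqslant4$ for all $y\in B_Y$, that is, $\|\sum_j\si_jy_j^*\|\leqslant4$ for all signs. The cotype inequality yields $N^{1/q}/3<4C$, contrary to the choice of $N$.
\end{proof}

\section{An $\Lc_\infty$-space whose constant cannot be lowered}\label{construction}
We now construct Bourgain-Delbaen spaces, in the sense of \cite[Section 2]{AGM}, that carry ladders. At each stage we add a coordinate for every extreme functional that the constant $\la$ allows. An auxiliary parameter $R$ restricts how many times this may be iterated. The case $R=\infty$ is used here and the case $R<\infty$ in the next section.

\subsection{Definition of the spaces $\X_{\la,R}$}
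Fix $\la>1$ and $R\in\N\cup\{\infty\}$. We recursively define disjoint finite sets $\De_n$, $n\geqslant0$, and write $\Ga_n=\De_0\cup\cdots\cup\De_n$. Each $\ga\in\De_n$ is given a height $\hgt(\ga)\leqslant\min\{n,R\}$ and, if $n\geqslant1$, a vector $c_\ga^*\in\ell_1(\Ga_{n-1})$. The unit vectors of the spaces $\ell_1(\Ga_n)$ are denoted by $e_\ga^*$.

Let $\De_0=\{\zeta_0\}$ with $\hgt(\zeta_0)=0$, and suppose that $\Ga_n$ has been defined. For $p\leqslant n$, define a linear map $\pi_p:\ell_1(\Ga_n)\to\ell_1(\Ga_p)$ by the recursive rule
\[
\pi_pe_\ga^*=\begin{cases}e_\ga^*&\text{if }\ga\in\Ga_p,\\ \pi_pc_\ga^*&\text{if }\ga\notin\Ga_p.\end{cases}
\]
The rule does not depend on $n$, and induction shows that $\pi_p\pi_s=\pi_s\pi_p=\pi_p$ for $p\leqslant s$. For $0\leqslant r\leqslant n$ with $r<R$, let $K_{n,r}$ be the set of all $f\in\ell_1(\Ga_n)$ that are supported on points of height at most $r$ and satisfy
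\[
\|\pi_pf\|_1\leqslant\la\quad\text{for}\quad p=0,\ldots,n.
\]
This is a non-empty compact polytope. The set $\De_{n+1}$ consists of the following points:
\begin{itemize}
\item[(i)] a point $\zeta_{n+1}$, with $\hgt(\zeta_{n+1})=0$ and $c^*_{\zeta_{n+1}}=0$,
\item[(ii)] all triples $\ga=(n+1,r,f)$, where $0\leqslant r\leqslant n$, $r<R$ and $f$ is an extreme point of $K_{n,r}$. For these we put $\hgt(\ga)=r+1$ and $c_\ga^*=f$.
\end{itemize}
This completes the recursion. Let $\Ga=\cup_n\Ga_n$.

\begin{rmk}\label{heights}
By construction, $\|\pi_pe_\ga^*\|_1\leqslant\la$ for all $p$ and $\ga$. Moreover, induction shows that if $\ga\notin\Ga_p$, then $\pi_pe_\ga^*$ is supported on points of height strictly less than $\hgt(\ga)$.
\end{rmk}

Let $r_n:\ell_\infty(\Ga)\to\ell_\infty(\Ga_n)$ be the restriction map and define $i_n:\ell_\infty(\Ga_n)\to\ell_\infty(\Ga)$ by
\[
i_n(u)(\ga)=\langle\pi_ne_\ga^*,u\rangle.
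\]
Then $r_ni_n$ is the identity and $\|i_n\|\leqslant\la$. For $p\leqslant n$, the relation $\pi_p\pi_n=\pi_p$ gives $i_nr_ni_p=i_p$. Hence the spaces $X_n=i_n[\ell_\infty(\Ga_n)]$ increase, and $X_n$ is $\la$-isomorphic to $\ell_\infty(\Ga_n)$. We let $\X_{\la,R}$ be the closure of $\cup_nX_n$ in $\ell_\infty(\Ga)$, and we write $\X_\la=\X_{\la,\infty}$. By the usual perturbation argument, $\X_{\la,R}$ is a separable infinite dimensional $\Lc_{\infty,\la+}$-space.

We regard $e_\ga^*$ as the evaluation at $\ga$ on $\X_{\la,R}$. For $f\in\X_{\la,R}^*$ we put $\pi_nf=i_n^*f\in\ell_1(\Ga_n)$. This agrees with the earlier definition on the span of the $e_\ga^*$, and we still have $\pi_p\pi_nf=\pi_pf$ for $p\leqslant n$.

\subsection{The ladders of the spaces $\X_{\la,R}$}
Let $Z=(\sum_{n\geqslant0}\oplus\,\ell_\infty(\Ga_n))_{\ell_1}$, let $P_n$ be the projection onto the coordinates $0,\ldots,n$, and define
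\[
Q:Z\to\X_{\la,R},\qquad Q((z_n)_n)=\frac1\la\sum_ni_n(z_n).
\]
Then $\|Q\|\leqslant1$, and each $x\in X_n$ is the image of a vector of norm at most $\la\|x\|$, namely $\la r_nx$ placed in the $n$-th coordinate. It follows that $Q$ is onto and that the quotient norm $|\cdot|$ induced by $Q$ satisfies
\begin{equation}\label{norms}
\|x\|\leqslant|x|\leqslant\la\|x\|.
\end{equation}
We have thus obtained a presentation of $(\X_{\la,R},|\cdot|)$, for which $QP_n[Z]=X_n$. Since $Q^*f=(\la^{-1}\pi_nf)_n$, the dual norm is
\[
|f|=\frac1\la\sup_n\|\pi_nf\|_1.
\]

\begin{lem}\label{our ladders}
With respect to this presentation, the following hold.
\begin{itemize}
\item[(i)] The space $\X_\la^*$ is $\la$-stable.
\item[(ii)] If $R<\infty$, the linear spans $V_r=\langle\{e_\ga^*:\;\hgt(\ga)\leqslant r\}\rangle$, $r=0,\ldots,R$, form a $\la$-ladder in $\X_{\la,R}^*$.
\item[(iii)] The functionals $\phi_n=\la e^*_{\zeta_{n+1}}$ satisfy $|\phi_n|=1$ and $(\phi_n)_{\leqslant n}=0$. If $R<\infty$, they belong to $V_0$.
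\end{itemize}
\end{lem}

\begin{proof}
Let $n\geqslant0$ and $|f|\leqslant1$. In case (i), $\pi_nf\in K_{n,n}$. In case (ii), if $f\in V_r$ and $r<R$, then $\pi_nf\in K_{n,\min\{r,n\}}$ by Remark \ref{heights}. In both cases $\pi_nf$ is a convex combination $\sum_lt_lc^*_{\ga_l}$ with $\ga_l\in\De_{n+1}$, and in case (ii) we may take $\hgt(\ga_l)\leqslant r+1$.

Put $g=\sum_lt_le^*_{\ga_l}$. For $p\leqslant n$ we have $\pi_pg=\pi_p\pi_nf=\pi_pf$. For $p>n$ we have $\pi_pg=g$, which has $\ell_1$-norm one. Thus $g_{\leqslant n}=f_{\leqslant n}$ and the norm of $g_{>n}$ is $1/\la$. This proves (i) and (ii).

For (iii), note that $\pi_p\phi_n$ equals $0$ if $p\leqslant n$ and equals $\phi_n$ if $p>n$.
\end{proof}

\begin{thm}\label{pitt}
Let $1\leqslant\mu<\la$. Every operator from a space with property $(E_\mu)$, and in particular from an $\Lc_{\infty,\mu}$-space, into the $\Lc_{\infty,\la+}$-space $\X_\la$ is compact. Consequently, $\X_\la$ is not isomorphic to an $\Lc_{\infty,\mu}$-space.
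\end{thm}

\begin{proof}
Let $T$ be such an operator. Lemma \ref{our ladders} (i) and Theorem \ref{main} give $\al(T,\X_\la^*)=0$. The spaces $X_n$ are finite dimensional, so $T$ is compact by Remark \ref{compactness}.
\end{proof}

\begin{rmk}
Theorem \ref{main} also applies to the inductive limits of \cite{BP}; see also \cite{LA}. Let $0<\eta<1$ and let $X$ be the closure of an increasing union of Banach spaces $E_n$, $n\geqslant0$, whose inclusions are $\eta$-admissible. This means that, for $n\geqslant1$,
\[
E_n=(B_n\oplus_1E_{n-1})/\{(s,-u_ns):\;s\in S_n\},
\]
where $S_n$ is a closed subspace of a Banach space $B_n$ and $u_n:S_n\to E_{n-1}$ has norm at most $\eta$. The natural map from $(E_0\oplus B_1\oplus B_2\oplus\cdots)_{\ell_1}$ to $X$ defines a presentation. If $g\in B_{E_{n-1}^*}$, then $g\circ u_n$ has an extension $b^*\in\eta B_{B_n^*}$, and $(b^*,g)$ induces an element of $B_{E_n^*}$ extending $g$. Iterating this shows that $X^*$ is $(1/\eta)$-stable. Hence, if $Y$ has property $(E_\mu)$ and $\eta\mu<1$, every operator $T:Y\to X$ satisfies $\lim_n\sup_{y\in B_Y}\dist(Ty,E_n)=0$. In particular, $X$ is not a quotient of $Y$ unless $X=E_n$ for some $n$.
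\end{rmk}

\section{No $\Lc_\infty$-space maps onto every isomorphic $\ell_1$-predual}
The bound $R_0$ of Theorem \ref{main} does not depend on the spaces involved. This allows us to pass to examples with separable dual by forming a $c_0$-sum of isomorphs of $c_0$, a device that is also used in \cite{CCKY} and \cite{CP}.

\begin{lem}\label{is c0}
If $R<\infty$, then $\X_{\la,R}$ is isomorphic to $c_0$.
\end{lem}

\begin{proof}
For $0\leqslant r\leqslant R$, the set $\Lambda_r=\{\ga\in\Ga:\;\hgt(\ga)=r\}$ is countably infinite. For $0\leqslant r\leqslant R+1$, let $M_r$ be the space of all $x\in\X_{\la,R}$ that vanish at every point of height less than $r$. Then $M_0=\X_{\la,R}$ and $M_{R+1}=\{0\}$. We claim that restriction to $\Lambda_r$, whose kernel in $M_r$ is $M_{r+1}$, maps $M_r$ onto $c_0(\Lambda_r)$.

If $x\in M_r$, then by Remark \ref{heights} the vector $i_nr_nx$ vanishes on $\Lambda_r\setminus\Ga_n$. Since $i_nr_nx\to x$ in norm, the restriction of $x$ belongs to $c_0(\Lambda_r)$. Conversely, let $u$ be supported on $\Lambda_r\cap\Ga_n$. The same remark shows that $i_n(u)\in M_r$ and that $i_n(u)$ coincides with $u$ on $\Lambda_r$. Its norm is at most $\la\|u\|$. The claim follows by density and completeness.

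Thus $M_r/M_{r+1}$ is isomorphic to $c_0$ for $r=0,\ldots,R$. By Sobczyk's theorem \cite{So}, a copy of $c_0$ in a separable space is complemented. Downward induction on $r$ now shows that $M_R,\ldots,M_0$ are isomorphic to $c_0$.
\end{proof}

\begin{thm}\label{predual}
Let $\la>1$ and $\W_\la=(\sum_{R=1}^\infty\oplus\,\X_{\la,R})_{c_0}$, where each summand carries the supremum norm. The following hold.
\begin{itemize}
\item[(i)] $\W_\la$ is an $\Lc_{\infty,\la+}$-space and $\W_\la^*$ is isomorphic to $\ell_1$.
\item[(ii)] If $\mu<\la$, then $\W_\la$ is not a quotient of any space with property $(E_\mu)$. In particular, it is not a quotient of an $\Lc_{\infty,\mu}$-space.
\item[(iii)] If $Y^*$ has cotype $q<\infty$ with constant $C$ and $\la\geqslant2\lceil(12C)^q\rceil^{1/2}$, then $\W_\la$ is not a quotient of $Y$.
\end{itemize}
\end{thm}

\begin{proof}
The sums of the spaces $X_n$ of the first $n$ summands are $\la$-isomorphic to finite dimensional $\ell_\infty$-spaces, they increase with $n$, and their union is dense. So $\W_\la$ is an $\Lc_{\infty,\la+}$-space. Its dual is separable by Lemma \ref{is c0}. By a theorem of D. R. Lewis and C. Stegall \cite{LS}, the dual of an infinite dimensional $\Lc_\infty$-space is isomorphic to $\ell_1$ whenever it is separable. This proves (i).

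Suppose that $S:Y\to\W_\la$ is onto. We may assume that $\|S\|\leqslant1/\la$. There is $c>0$ with $\|S^*f\|\geqslant c\|f\|$ for all $f\in\W_\la^*$. Let $T_R$ be the composition of $S$ with the projection onto $\X_{\la,R}$. By \eqref{norms}, $T_R$ is a contraction into $(\X_{\la,R},|\cdot|)$, and the functionals of Lemma \ref{our ladders} (iii) satisfy
\[
\|T_R^*\phi_n\|\geqslant c\|\phi_n\|\geqslant c|\phi_n|=c
\]
for all $n$. Hence, for every $R$, the ladder of length $R$ in Lemma \ref{our ladders} (ii) satisfies $\al(T_R,V_0)\geqslant c$. For large $R$ this contradicts Theorem \ref{main} in case (ii), and Proposition \ref{cotype} in case (iii).
\end{proof}

\begin{cor}
The following hold.
\begin{itemize}
\item[(i)] For every $\la>1$, the infimum of all $\mu$ such that $\W_\la$ is isomorphic to an $\Lc_{\infty,\mu}$-space equals $\la$.
\item[(ii)] Although $\W_\la^*$ is isomorphic to $\ell_1$, there is no equivalent norm on $\W_\la$ whose dual norm embeds into an $L_1$-space with distortion less than $\la$.
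\item[(iii)] No $\Lc_\infty$-space, separable or not, has every isomorphic $\ell_1$-predual as a quotient. The same is true of every space whose dual has finite cotype. In particular, no $\Lc_\infty$-space contains a complemented copy of every separable $\Lc_\infty$-space.
\end{itemize}
\end{cor}

\begin{proof}
Statements (i) and (ii) follow from Theorem \ref{predual} and Lemma \ref{domains}. For (iii), apply parts (ii) and (iii) of that theorem with $\la$ large enough.
\end{proof}

\section{A separably injective space whose constant cannot be lowered}
Ultrapowers of $\Lc_\infty$-spaces over free ultrafilters on $\N$ are separably injective (\cite{ACCGM}). We show that for the ultrapowers of $\X_\la$ the best constant, over all equivalent norms, is $\la$. Fix a free ultrafilter $\U$ on $\N$. The first lemma is the quantitative form of the result of \cite{ACCGM} that we need, and we include its short proof.

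\begin{lem}\label{ultrapower}
The ultrapower $(\X_\la)_\U$, formed with the supremum norm, is $\la$-separably injective.
\end{lem}

\begin{proof}
Let $E$ be a subspace of a separable space $F$ and let $u:E\to(\X_\la)_\U$ have norm one. Choose increasing finite dimensional subspaces $E_m$ whose union $E_\infty$ is dense in $E$. Working on a Hamel basis, we find linear maps $u_i:E_\infty\to\cup_nX_n$ with $ue=(u_ie)_\U$ for all $e\in E_\infty$. As $E_m$ is finite dimensional, the set
\[
A_m=\{i\geqslant m:\;\|u_i|_{E_m}\|\leqslant1+1/m\}
\]
belongs to $\U$. For $i\in\cup_mA_m$, let $m(i)$ be the largest $m$ with $i\in A_m$. Then $m(i)\to\infty$ along $\U$.

The space $u_i[E_{m(i)}]$ lies in some $X_n$, which is $\la$-isomorphic to $\ell_\infty(\Ga_n)$. Hence $u_i|_{E_{m(i)}}$ extends to an operator $\tilde u_i:F\to\X_\la$ of norm at most $\la(1+1/m(i))$. Put $\tilde u_i=0$ for the remaining $i$. The operator $x\mapsto(\tilde u_ix)_\U$ extends $u$ and has norm at most $\la$.
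\end{proof}

\begin{thm}\label{sepinj}
Let $1\leqslant\mu<\la$. The $\la$-separably injective space $(\X_\la)_\U$ is not a quotient of any space with property $(E_\mu)$. In particular, it is isomorphic neither to a $\mu$-separably injective space nor to an $\Lc_{\infty,\mu}$-space.
\end{thm}

\begin{proof}
By \eqref{norms} we may replace the norm by the ultrapower of $|\cdot|$. Then the ultrapower of $Q$ maps the open unit ball of $Z_\U$ onto that of $(\X_\la)_\U$. Let $A$ be the set of all sequences $a=(a_i)_i$ of non-negative integers, ordered pointwise, and let $P_a=(P_{a_i})_\U$. Conditions (i) and (ii) of Definition \ref{presentation} pass to the ultrapower. Given $z=(z_i)_\U$, choose $a_i$ with $\|z_i-P_{a_i}z_i\|<1/i$. Then $P_bz=z$ for all $b\geqslant a$, which gives (iii). We thus have a presentation of $(\X_\la)_\U$.

Let $V=(\X_\la^*)_\U$, regarded isometrically as a subspace of the dual of $(\X_\la)_\U$. Every element of $B_V$ has a representative consisting of functionals of norm at most one. Applying Lemma \ref{our ladders} (i) in each coordinate shows that $V$ is $\la$-stable. Moreover, for each $a\in A$ the functional $\phi=(\phi_{a_i})_\U\in V$ has norm one and satisfies $\phi_{\leqslant a}=0$.

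If $T:Y\to(\X_\la)_\U$ is onto, then $T^*$ is bounded below, and therefore $\al(T,V)>0$. By Theorem \ref{main}, $Y$ does not have property $(E_\mu)$. The last statement follows from Lemma \ref{domains}.
\end{proof}

\begin{rmk}
Our argument is specific to $p=\infty$. We do not know whether, for a given $1\leqslant p<\infty$ with $p\neq2$, there is a constant $\mu$ such that every separable $\Lc_p$-space is isomorphic to an $\Lc_{p,\mu}$-space.
\end{rmk}

\end{document}
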